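\documentclass[journal,onecolumn,romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{corr}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\Wh}{W_r^{1/2}}
\newcommand{\Sb}{\bar\Sigma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Lossy Compression via Sparse Linear Regression:\\ Attaining the Gaussian Dispersion in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a Sparse Regression Code with a polynomial-time encoder whose expected distortion on an i.i.d.\ Gaussian source exceeds the distortion-rate function by $O(n^{-1/2-\gamma_0})$. Here $n$ is the block length and $\gamma_0>0$ is an absolute constant. The best gap previously proved for a feasible encoder of these codes was of order $\log\log n/\log n$. The new gap is smaller than the fluctuations of the source, so it yields polynomial-time codes with the optimal second-order rate (dispersion), as well as the optimal excess-distortion exponent. The guarantee depends on the source sequence only through its norm. The design matrix is spatially coupled, with block sizes that grow and then shrink. The encoder moves a probability vector in each section toward a single column, along a martingale driven by the matrix.
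\end{abstract}

\section{Introduction}
\IEEEPARstart{T}{he} limits of lossy compression of an i.i.d.\ $\mathcal N(0,\sigma^2)$ source under squared error are known to second order. For distortion $D<\sigma^2$ and excess-distortion probability $\delta$, the smallest rate at block length $n$ is \cite{IK,KV}
\begin{equation}\label{eq:disp}
\frac12\log\frac{\sigma^2}{D}+\frac{q_\delta}{\sqrt{2n}}+O\Big(\frac{\log n}{n}\Big),
\end{equation}
where $q_\delta$ is the upper $\delta$-quantile of $\mathcal N(0,1)$. The known proofs of achievability search an exponentially large codebook. This paper shows that the first two terms of \eqref{eq:disp} can be attained in polynomial time.

We use Sparse Regression Codes (SPARCs), which were introduced for channel coding by Barron and Joseph \cite{JB}. Venkataramanan, Sarkar and Tatikonda \cite{VST} proved that a greedy SPARC encoder approaches $D^*(R)=\sigma^2e^{-2R}$, with a gap of order $\log\log n/\log n$ when the complexity is polynomial. They asked for a feasible encoder with gap $n^{-\gamma}$ for some $\gamma\in(0,\frac12)$. The monograph \cite{VTB} lists any improvement in the order of the gap as an open problem, and suggests spatial coupling. Our contributions are as follows.
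\begin{itemize}
\item We give a spatially coupled SPARC and a polynomial-time encoder with gap $O(n^{-1/2-\gamma_0})$ (Theorem~\ref{thm:main}). This exponent lies beyond the whole range asked for in \cite{VST}.
\item With $O(\log n)$ further nats, the code becomes deterministic and the bound holds for every source sequence in a large ball (Corollary~\ref{cor:cover}).
\item For the Gaussian source, these codes attain the optimal dispersion and the optimal excess-distortion exponent (Corollary~\ref{cor:gauss}).
\end{itemize}
The result has three limitations. The constant $\gamma_0$ is very small, so the $\log n/n$ term of \eqref{eq:disp} is not reached. The running time is a polynomial of high degree. The entries of the design matrix have unequal variances within a column, and we prove nothing new for the ensemble of \cite{VST} itself.

We now describe the closest earlier work. Reeves and Venkataramanan \cite{RV26} recently gave sharp finite-length bounds and optimized coefficients for greedy SPARC encoders; the order of the gap is unchanged. A message passing encoder was studied empirically in \cite{Wu}. With minimum-distance encoding, which is infeasible, SPARCs have the optimal exponent \cite{VT}. Among other code families, polar codes have a polynomially small gap for discrete sources \cite{KU,GB}, and polar lattices attain the Gaussian rate-distortion function \cite{LSL}. The smallest gap we know of in this line is $n^{-1/2+\epsilon}$ for any fixed $\epsilon>0$, obtained for discrete sources with large random kernels \cite{WD,Wang}. That gap is still larger than the second term of \eqref{eq:disp}. We know of no earlier polynomial-time code that attains this term for the Gaussian source.

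Several of our tools are borrowed. Spatial coupling \cite{KRU} has been analyzed for SPARCs in channel coding \cite{BDM,RHV}, and used for binary lossy compression in \cite{AMV}. Our martingale is Eldan's stochastic localization \cite{Eldan}. Driving it with products of a random matrix is the idea of Montanari's incremental message passing \cite{Mon}; see also \cite{EMS}, and \cite{HCKO,HMP} for recent quantitative work on spin glasses. We reveal the matrix by Gaussian conditioning \cite{Bolt}, along orthogonalized directions as in the SPARC decoder of Barron and Cho \cite{BC}. The iteration in shrinking complex strips in Appendix~\ref{app:design} is a standard device of averaging theory \cite{Nei}. Two ingredients are, to our knowledge, new. The first is a coupling profile with essentially no boundary loss. The second is a linear feedback, analyzed through a determinant, that removes the constant loss otherwise paid at every iteration.

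Section~\ref{sec:code} defines the codebook and Section~\ref{sec:alg} the encoder. Section~\ref{sec:main} states the results, Section~\ref{sec:proof} proves the main theorem, and Section~\ref{sec:disc} lists open questions.

\emph{Notation}: Logarithms are natural and rates are in nats. $\norm{\cdot}$ is the Euclidean or operator norm, and $\norm{\cdot}_F$ is the Frobenius norm. The standard normal density is $\kappa$. We write $X\lesssim Y$ for $X\le n^{o(1)}Y$. The rate $R$ ranges over a fixed compact subset of $(0,\infty)$, and all estimates are uniform over it.

\section{The Sparse Regression Codebook}\label{sec:code}
The design matrix $\bA$ has $n$ rows and $N=ML$ columns, grouped into $L$ sections of $M$ columns. The codewords are the vectors $\bA\beta$, where $\beta\in\{0,1\}^N$ has exactly one nonzero entry in each section. The rate is $L\log M/n$.

The rows are divided into blocks indexed by $r$. Block $r$ is $G_r\Wh$, where $G_r$ is an $n_r\times N$ matrix with i.i.d.\ $\mathcal N(0,1)$ entries, and $W_r$ is diagonal with the entry $W_{r\ell}$ throughout section $\ell$. We stack the blocks, pad with zero rows, and multiply on the left by $\sigma\mathbf Q$, where $\mathbf Q$ is a uniformly random orthogonal matrix. A single block gives the code of \cite{VST}. Except in Section~\ref{sec:main}, we take $\sigma=1$ and $D=e^{-2R}$.

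The weights are chosen together with a schedule for the encoder. Let $\psi(s)$ be the minimum mean squared error in estimating a uniformly random coordinate vector $\mathbf 1_J\in\R^M$ from $s\mathbf 1_J+\mathcal N(0,sI)$.

\begin{lem}\label{lem:design}
Let $b_0$ be a large constant, $M=\lceil n^{b_0}\rceil$ and $t_*=2\log^4n$. For large $n$ there exist $\lesssim1$ blocks $r\in\R$ with nominal sizes $\nu_r\in(0,n]$, positions $c_1,\dots,c_L\in[-t_*/2,t_*/2]$, weights $W_{r\ell}>0$, and smooth, strictly increasing functions $x_r:[-t_*,t_*]\to[1,1/D]$ with the properties below. Call a block \emph{real} if $\nu_r\ge n^{1/4}$ and \emph{virtual} otherwise, and put
\[
v_r=\frac1{x_r}-D,\qquad s_\ell=\sum_r\nu_rW_{r\ell}x_r,\qquad \kappa_r(t)=\kappa(t-r)+\frac1{\nu_r}.
\]
\begin{enumerate}
\item[(a)] $nR-O(\log n)\le L\log M\le nR$ and $\sum_r\nu_r=n+o(1)$.
\item[(b)] $W_{r\ell}\lesssim1/\nu_r$ and $\sum_\ell W_{r\ell}\lesssim1+1/\nu_r$. For real $r$, the weights of the sections with $|c_\ell-t|\le2$ have maximum $\lesssim\kappa_r(t)/\nu_r$ and sum $\lesssim\kappa_r(t)$.
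\item[(c)] $x_r'+|x_r''|\lesssim\kappa(t-r)+n^{-10}$ and $\kappa(t-r)\lesssim x_r'+n^{-10}$. For real $r$, the values $x_r(-t_*)$ and $x_r(t_*)$ are within $n^{-40}$ of $1$ and $1/D$.
\item[(d)] $s_\ell'\lesssim1$. If $|t-c_\ell|\le1$ then $s_\ell'(t)\ge1$. Otherwise $\psi(s_\ell(t))$ is within $n^{-50}$ of $\mathbf 1\{t<c_\ell\}$.
\item[(e)] For real $r$, the function $\sum_\ell W_{r\ell}\psi(s_\ell)-v_r$ and its derivative are $\lesssim1/\nu_r$ in absolute value.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{app:design}.
\end{IEEEproof}

A real block gets $n_r=\lfloor\nu_r\rfloor$ rows and a virtual block gets none, so there are $\lesssim n^{1/4}$ zero rows. We add an initial interval $[t_0,-t_*]$, $t_0=-t_*-1$. On it, $x_r$ rises linearly from $0$, $s_\ell$ is given by the same formula, and $v_r$ is held at $v_r(-t_*)$. Properties (d) and (e) persist there.

\section{Computationally Efficient Encoding Algorithm}\label{sec:alg}
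The encoder keeps a probability vector $p_\ell\in\R^M$ for each section. Let $p\in\R^N$ be their concatenation, and let $C$ be block diagonal with blocks $C_\ell=\diag(p_\ell)-p_\ell p_\ell^\top$. The parameters are
\[
\omega=n^\gamma,\qquad \Delta=\frac1{\omega\sqrt n},\qquad \eps=\omega^{-4},\qquad m=n\omega^{-2K},
\]
where $K$ is a large absolute constant and $\gamma>0$ is small in terms of $K$.

Each real block divides $[t_0,t_*]$ into \emph{steps}. Its first step is $[t_0,-t_*]$. The remaining time is cut into \emph{grid intervals} of length $\Delta$. A grid interval starting at $t$ is a \emph{fast} step of block $r$ if $\nu_r\kappa(t-r)\ge m$. The other grid intervals form at most two runs. We merge them into steps of $\lceil\min(\nu_r,m)^{-1/2}/\Delta\rceil$ intervals each, the last step of a run being possibly shorter. These steps and the first are called \emph{slow}.

For a step $i$, the letter $r$ denotes its block, and $i^-,i^+$ denote the previous and next steps of that block. The step occupies $I_i=[t_i,t_{i^+}]$. Put
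\[
y_i^2=\nu_r\big(x_r(t_{i^+})-x_r(t_i)\big),\qquad \alpha_i=v_r(t_i)-v_r(t_{i^+}).
\]
Each step has unit vectors $u_i\in\R^{n_r}$ and $e_i\in\R^N$. Let $P_r$ project onto the vectors $e_i$ of the completed steps of block $r$. For a virtual block, $P_r=0$.

\emph{Initialization}: Split $\mathbf Q^\top\bS$ into blocks $\bS_r$. Make every $p_\ell$ uniform, and set $u_i=\bS_r/\norm{\bS_r}$ for the first step of block $r$.

\emph{Start of step $i$}: Draw a private standard normal vector $g_i$ and compute
\[
z_i=(I-P_r)G_r^\top u_i+P_rg_i .
\]
On $I_i$, draw a path $Z_r(t)\in\R^N$ as a Brownian bridge with clock $\nu_rx_r(t)$ and total increment $y_iz_i$. For a virtual block, $Z_r$ is a private Brownian motion with this clock.

\emph{Update}: Time advances in increments $dt=\iota$, where $\iota$ is a small power of $1/n$. At each increment,
\begin{equation}\label{eq:update}
dp=C\,d\theta,\qquad d\theta=(I-V\Gamma V^\top C)\sum_r\Wh(I-\hat E_r\hat E_r^\top)\,dZ_r ,
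\end{equation}
with $V,\Gamma,\hat E_r$ as defined below. The update is skipped if $\norm{d\theta}_\infty>1/4$, so each $p_\ell$ remains a probability vector.

\emph{End of step $i$}: Let $e_i$ be the unit vector along $(I-P_r)\Wh p$. Write the component of $G_re_i$ orthogonal to the block's vectors $u$ so far as $-\chi_iu_{i^+}$, with $\chi_i\ge0$. When a vector to be normalized is zero, use any fixed rule that preserves orthogonality.

\emph{Output}: At time $t_*$, draw one column from each $p_\ell$ independently. This gives $\hat\beta$.

It remains to define the feedback. For each completed fast step, put
\[
\hat e_i=\alpha_i^{-1/2}\Wh\big(p(t_{i^+})-p(t_i)\big),\qquad b_i=\Wh z_i,\qquad f_i=\sqrt{\nu_r}\,\Wh\hat e_i .
\]
The matrix $\hat E_r$ has the $\hat e_i$ of block $r$ as columns. The matrix $V$ has all the $b_i$ and $f_i$ as columns, and we denote the corresponding coordinates by $\eta_i$ and $\xi_i$. Let $\Sigma=V^\top CV$. A bar denotes the block-diagonal part, where two columns belong to the same diagonal block when their steps occupy the same grid interval. Call a completed fast step $i$ \emph{paired} if $i^-$ is also fast. Let $H$ be the symmetric matrix of the quadratic form
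\begin{equation}\label{eq:H}
H(\eta,\xi)=\sum_{i\text{ paired}}\Big[\frac{(\xi_{i^-}-\eta_i)^2}{D}-\big(x_r(t)-\eps\big)\xi_{i^-}^2\Big].
\end{equation}
Finally, $\Gamma=H(I+\Sb H)^{-1}$, with $\Gamma=0$ if the inverse does not exist.

\subsection{Computational Complexity}
We count real arithmetic operations and random samples. The matrix and the schedule do not depend on the source and are stored in advance. There are polynomially many updates, each consisting of linear algebra in polynomial dimension. The decoder adds $L$ columns.

\subsection{Heuristic Derivation of the Algorithm}
This subsection is not used in the proofs. Measure cost as squared error divided by $D$, plus twice the entropy removed from $p$. Suppose the residual has a component $a$ along $u_i$, and the undecided sections have variance $v$ in this block. Tilting $p$ by $y\Wh z_i$ reduces the component by $yv$ and uses entropy $y^2v/2$. The cost $(a-yv)^2/D+y^2v$ is smallest at $y=a/(D+v)$, where it equals $a^2/(D+v)$.

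The change in $p$ creates a new residual component, whose square is $\nu_r$ times the drop in $v$. The later steps therefore cost $\nu_r\int dv/(D+v)=2\nu_rR$ in total, which is the Shannon limit. This requires the optimal tilts to reproduce the schedule that generated them, and that is the content of Lemma~\ref{lem:design}(e).

With $T$ steps, two losses remain. Each component is treated one step late, which costs about $n/T$. Also, later changes in $p$ disturb the directions already treated, which costs a constant per step. Together these losses are at least of order $\sqrt n$. The feedback in \eqref{eq:update} is the best linear response to the disturbances. It reduces the second loss to about $T\sqrt\eps$, which allows $T$ to exceed $\sqrt n$.

\section{Main Result}\label{sec:main}
\begin{thm}\label{thm:main}
There is an absolute constant $\gamma_0\in(0,\frac12)$ with the following property. For all large $n$, the SPARC of Section~\ref{sec:code} has rate at most $R$, and for every $\bS\in\R^n$ the encoder of Section~\ref{sec:alg} satisfies
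\begin{equation}\label{eq:main}
\E\norm{\bS-\bA\hat\beta}^2\le e^{-2R}\norm{\bS}^2+C_0\big(\norm{\bS}-\sigma\sqrt n\big)^2+\sigma^2n^{1/2-\gamma_0}.
\end{equation}
The constant $C_0$ and the degree of the running time depend only on the range of $R$.
\end{thm}

\begin{corr}\label{cor:cover}
For all large $n$ there is a deterministic code of rate $R+O(\log n/n)$, with polynomial-time encoder and decoder, such that for every $\bS$ with $\norm{\bS}\le n$,
\[
\norm{\bS-\hat\bS}\le\big(e^{-2R}+2n^{-1/2-\gamma_0}\big)^{1/2}\norm{\bS}+n^{-2}.
\]
\end{corr}
\begin{IEEEproof}
Round $\bS$ to a point $\bS'$ of $n^{-3}\mathbb Z^n$. Send $\norm{\bS'}/\sqrt n$ to precision $n^{-3}$. If $\bS'\neq0$, rescale it to norm $\sqrt n$ and encode it with $n^3$ independent copies of the code, taking $\sigma=1$. Send the index of the best copy and its codeword.

By Markov's inequality, each copy is within a factor $1+1/n$ of the bound \eqref{eq:main} with probability at least $1/(n+1)$. All copies therefore fail with probability at most $e^{-n^2/2}$. There are $e^{O(n\log n)}$ possible points $\bS'$, so almost every choice of the matrices and of the encoders' private randomness works for all of them. Fix such a choice. The two roundings add at most $n^{-2}$ to the error.
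\end{IEEEproof}

\begin{corr}\label{cor:gauss}
Let the source be i.i.d.\ $\mathcal N(0,\sigma^2)$.
\begin{enumerate}
\item[(i)] The SPARC has expected distortion per sample at most $D^*(R)+O(n^{-1/2-\gamma_0})$.
\item[(ii)] For fixed $D\in(0,\sigma^2)$ and $\delta\in(0,1)$, there are polynomial-time codes with excess-distortion probability at most $\delta$ and rate
\[
\frac12\log\frac{\sigma^2}{D}+\frac{q_\delta}{\sqrt{2n}}+O(n^{-1/2-\gamma_0}).
\]
\item[(iii)] For fixed $D$ and $R>0$ with $a=De^{2R}/\sigma^2>1$, there are polynomial-time codes of rate at most $R$ with excess-distortion probability at most $\exp(-\frac n2(a-1-\log a)+o(n))$.
\end{enumerate}
\end{corr}
\begin{IEEEproof}
Part (i) follows from \eqref{eq:main}, since $\E(\norm{\bS}-\sigma\sqrt n)^2=O(1)$. The code of Corollary~\ref{cor:cover} exceeds distortion $D$ per sample only if
\[
\norm{\bS}^2/n>De^{2R}\big(1-O(n^{-1/2-\gamma_0})\big).
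\]
Part (ii) now follows from the Berry--Esseen theorem, and part (iii) from the Chernoff bound.
\end{IEEEproof}

\emph{Remarks}:
\begin{enumerate}
\item The expectation in \eqref{eq:main} is over the matrix and the encoder's private randomness.
\item By \eqref{eq:disp}, no code of any complexity improves the second term in (ii). The exponent in (iii) is also optimal \cite{IKubo}.
\item The robustness property of \cite{VST} is retained. For any ergodic source with second moment $\sigma^2$, the right side of \eqref{eq:main} has expectation $n(D^*(R)+o(1))$.
\end{enumerate}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
We first express the distortion through independent Gaussian inputs. We then show that the feedback barely changes the behavior of a single section. Finally we add up the costs, and identify the part due to old directions as the derivative of a log-determinant.

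\subsection{Conventions and Reduction to Gaussian Inputs}
We condition on $\mathbf Q$ until the last subsection. Write $X\prec Y$, or $X=O_\prec(Y)$, if $|X|\le\omega^{O(1)}Y$ with an exponent depending only on $K$. We choose $\gamma$ last, so that all these factors are below $n^{1/100}$. The target error is $\mathcal E=\sqrt n/\omega$. Terms of size $O(n^{-5})$ are \emph{negligible} and are dropped.

An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(n^{-A})$ for every $A$. Such bounds can be combined over all times and indices. They also pass to expectations, because all our variables have polynomially bounded moments. A martingale with conditionally Gaussian increments and total conditional variance at most $q$ is $\lesssim\sqrt q$ w.o.p.

The process runs in discrete time, but we use It\^o notation. The symbol $\E_t$ denotes conditional expectation given the paths $Z_r$ up to time $t$ and all the $\chi_i$, \emph{divided by} $dt$. Each use of It\^o's formula is a second-order Taylor expansion of a function whose derivatives, in $t$ and $\log p$, are bounded by a fixed power of $n$. The remainders sum to at most $\iota^{1/2}n^{O(1)}$, and we take $\iota$ small enough to ignore them.

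For vectors split into sections, put $\norm{w}_\star^2=\sum_\ell\norm{w_\ell}_\infty^2$, with dual norm $\norm{g}_\sharp^2=\sum_\ell\norm{g_\ell}_1^2$. We often use
\[
\norm{C_\ell w_\ell}_1\le2\norm{w_\ell}_\infty,\qquad w^\top Cw\le\norm{w}_\star^2\le\norm{w}^2 .
\]

Let $k_r$ be the number of steps of block $r$. Let $\Delta x_i$ be the increase of $x_r$ over $I_i$, taken to be $0$ for a first step. There are $\lesssim\omega\sqrt n$ fast steps and $\lesssim\sqrt m$ slow ones. Steps other than first steps have length $\prec\nu_r^{-1/2}$. Moreover,
\begin{equation}\label{eq:steps}
k_r\prec\sqrt{\nu_r},\qquad \sum_i\nu_r\big(|\Delta x_i-\Delta x_{i^-}|+\Delta x_i^2\big)\lesssim\mathcal E .
\end{equation}
To see the last bound, use Lemma~\ref{lem:design}(c). Fast steps contribute $\lesssim\nu_r\Delta$. On slow steps after the first, $\nu_r(x_r'+|x_r''|)\lesssim\min(\nu_r,m)$, so these contribute $\lesssim\sqrt m$. The step length changes only $O(1)$ times in each block.

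Put $b_i^\circ=\Wh(I-P_r)z_i$, with $P_r$ as it stands during step $i$, and $f_i^\circ=\sqrt{\nu_r}\,\Wh e_i$.

\begin{lem}\label{lem:reduce}
The $z_i$ and $\chi_i$ are independent, $z_i\sim\mathcal N(0,I)$, and $\chi_i^2$ is chi-squared with $n_r-j$ degrees of freedom if $i$ is the $j$th step of its block. For $p=p(t_*)$, the residual $\bS_r-G_r\Wh p$ lies in the span of the vectors $u$. Its coordinate along $u_i$ is
\[
\rho_i(p)=\nu_r^{-1/2}\chi_{i^-}\ip{f^\circ_{i^-}}{p}-\ip{b_i^\circ}{p},
\]
where the first term is replaced by $\norm{\bS_r}$ for a first step. There is one further coordinate, $\chi_i\ip{e_i}{\Wh p}$ with $i$ the last step.
\end{lem}
\begin{IEEEproof}
Let $U$ and $P$ project onto the left and right vectors already multiplied by $G_r$. Given all earlier products, $(I-U)G_r(I-P)$ is a standard Gaussian matrix on the complementary subspaces. Each new $u_i$ or $e_i$ lies in the relevant complement, and this gives the distributional claims.

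Each $G_re_i$ lies in the span of the vectors $u$ up to $u_{i^+}$. Hence $G_r^\top u_i=(I-P_r)z_i-\chi_{i^-}e_{i^-}$, with $P_r$ as during step $i$. Since $\Wh p(t_*)$ lies in the span of the $e_i$, the rest follows.
\end{IEEEproof}

Thus the $Z_r$ are independent Brownian motions, $p$ is a martingale, and both are independent of the $\chi_i$. Put
\[
dh=\sum_r\Wh dZ_r,\qquad \Omega=\sum_r\nu_rx_r'W_r .
\]
Then $dh$ has covariance $\Omega\,dt$, and $\Omega$ equals $s_\ell'I$ on section $\ell$.

\subsection{The Sections Follow Their Schedule}
Consider the following conditions on the completed fast steps.
\begin{enumerate}
\item[(R1)] $\norm{b_i}_\infty$ and the Euclidean norm of each section of $\hat e_i$ are at most $\omega^{K+1}/\sqrt n$.
\item[(R2)] $\norm{\sum_ia_ib_i}_\star\le\omega\norm a$ for all $a$, and $\norm{\hat E_r}\le\omega^{K+1}$.
\item[(R3)] $|\norm{\hat e_i}^2-1|\le n^{-1/5}$. For each grid interval, the matrix $(b_i^\top Cb_{i'})$ over the fast steps occupying it is within $n^{-1/5}$ of $\diag(v_r(t))$ in operator norm.
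\end{enumerate}
We analyze a modified encoder that uses $d\theta=dh$ from the first time one of these conditions fails. Lemma~\ref{lem:reduce} applies to it as well. Lemma~\ref{lem:gram} will show that w.o.p.\ the two encoders coincide.

Under (R1)--(R3), the entries of $V$ are $\prec n^{-1/2}$, $\norm{Va}_\star\prec\norm a$, and $\norm{\Sb}\lesssim1$. Also $\norm{\Gamma}\lesssim1/\eps$, for the following reason. Let $(\eta,\xi)=\Sb^{1/2}w$. By (R3), $\sum_i\eta_i^2/(v_r+n^{-1/5})\le\norm w^2$. Since
\[
\frac{\eta^2}{v}+\frac{(\xi-\eta)^2}{D}\ge\frac{\xi^2}{D+v},
\]
we get $\norm w^2+H(\eta,\xi)\ge\frac\eps2\sum_{i\text{ paired}}\xi_{i^-}^2$. Trivially $\norm w^2+H(\eta,\xi)\ge\norm w^2-D^{-1}\sum_{i\text{ paired}}\xi_{i^-}^2$. Combining the two bounds,
\begin{equation}\label{eq:pos}
I+\Sb^{1/2}H\Sb^{1/2}\succeq\tfrac14D\eps\,I .
\end{equation}
The bound on $\Gamma$ follows from $\Gamma=H-H\Sb^{1/2}(I+\Sb^{1/2}H\Sb^{1/2})^{-1}\Sb^{1/2}H$.

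\begin{lem}\label{lem:noise}
At all times, $\E_t\ip g{d\theta}^2\prec\norm g_\sharp^2$. For every section $\ell$ and every bilinear form $B$ with $|B(a,a')|\le\norm a_\infty\norm{a'}_\infty$,
\[
\E_tB(d\theta_\ell,d\theta_\ell)-\E_tB(dh_\ell,dh_\ell)\prec n^{-1/2}.
\]
Here $g$ and $B$ may depend on the past.
\end{lem}
\begin{IEEEproof}
After the switch, both claims are immediate. Before it,
\[
d\theta=dh-Vd\zeta,\qquad d\zeta=(I-\Gamma\Sigma)d\zeta_1+\Gamma V^\top C\,dh,
\]
where $d\zeta_1$ has entries $\nu_r^{-1/2}\ip{\hat e_i}{dZ_r}$ in the $\xi$ coordinates and zero elsewhere. By (R2), the covariance of $d\zeta$ has norm $\prec dt$, and $\norm{V^\top g}\prec\norm g_\sharp$. This gives the first claim.

Let $d\zeta^{(\ell)}$ be the part of $d\zeta$ coming from section $\ell$ of the $dZ_r$. The rest of $d\zeta$ is independent of $dh_\ell$. There are $\prec\sqrt n$ columns, so by (R1) each row of $V$ has squared norm $\prec n^{-1/2}$, and $\E_t\norm{d\zeta^{(\ell)}}^2\prec n^{-1/2}$. Hence the coordinates of $Vd\zeta$ have variance $\prec n^{-1/2}dt$, and those of $Vd\zeta^{(\ell)}$ have variance $\prec n^{-1}dt$. Expand $B$, and note that a maximum of $M$ Gaussians costs only a logarithmic factor.
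\end{IEEEproof}

In particular, $\E_t\norm{d\theta_\ell}_\infty^2\lesssim1$. So w.o.p.\ no update is skipped, and for every step $i$, section $\ell$ and $t\in I_i$,
\begin{equation}\label{eq:modulus}
\norm{\log p_\ell(t)-\log p_\ell(t_i)}_\infty+\norm{p_\ell(t)-p_\ell(t_i)}_1\lesssim|I_i|^{1/2}.
\end{equation}

We next compare a section with the exact posterior process. Consider functions on the simplex in $\R^M$ of the form
\[
f(p)=\sum\varphi(j_1,j_2,j_3,j_4)\,p_{j_1}p_{j_2}p_{j_3}p_{j_4},
\]
and call $\max|\varphi|$ the \emph{size} of $f$. Let $T_sf(p)$ be the expectation of $f$ at the posterior of $J\sim p$ given $s\mathbf 1_J+\mathcal N(0,sI)$. At the uniform $p$, this equals $\psi(s)$ for $f=\Tr C_\ell$, and $-\psi'(s)$ for $f=\Tr C_\ell^2$. Note that $\Tr C_\ell=1-\norm{p_\ell}^2$ and $\Tr C_\ell^2\le\min(\Tr C_\ell,4\norm{p_\ell}^2)$.

\begin{lem}\label{lem:prop}
(i) Let $t_1\le t_2$, and let $f_\ell$, of size $w_\ell$, be determined at time $t_1$. Then w.o.p.
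\[
\sum_\ell\Big[f_\ell(p_\ell(t_2))-T_{s_\ell(t_2)-s_\ell(t_1)}f_\ell(p_\ell(t_1))\Big]\prec n^{-1/2}\sum_\ell w_\ell+\Big(\sum_\ell w_\ell^2\Big)^{1/2}.
\]
(ii) If $0\le\varphi\le1$, then $\E f(p_\ell(t))\le2T_{s_\ell(t)}f(p_\ell(t_0))+n^{-50}$.

(iii) If $f$ has size $w$, then $|T_sf(p)-T_{s'}f(p')|\lesssim w(\norm{\log p-\log p'}_\infty+|s-s'|)$.
\end{lem}
\begin{IEEEproof}
Extend $f$ to the positive orthant so that it is homogeneous of degree one. Then $T_sf(p)=\E f(p\circ e^{B_s-s/2})$, where $B_s$ is a standard Brownian motion in $\R^M$ and $\circ$ is the entrywise product. Let $\tilde f$ be the function with kernel $|\varphi|$. Each derivative of $f$ of fixed order, in directions $p\circ a_1,p\circ a_2,\dots$, is $O(\tilde f(p)\prod_j\norm{a_j}_\infty)$. By the formula for $T_s$, the same holds for $T_sf$ with $T_s\tilde f$ in place of $\tilde f$. Together with $\partial_sT_sf=\frac12\sum_jp_j^2\partial_j^2T_sf$, this proves (iii).

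Now consider $T_{s_\ell(t_2)-s_\ell(t)}f_\ell(p_\ell(t))$ as a process in $t$. We have $dp_\ell=p_\ell\circ d\theta_\ell-\ip{p_\ell}{d\theta_\ell}p_\ell$, and by homogeneity the Hessian annihilates $p_\ell$. So the drift vanishes when $d\theta=dh$. By Lemma~\ref{lem:noise}, it is in general $\prec n^{-1/2}T\tilde f_\ell$. Gronwall's inequality gives (ii). The martingale increment is $\ip{g_\ell}{d\theta_\ell}$ with $\norm{g_\ell}_1=O(w_\ell)$, so the first claim of Lemma~\ref{lem:noise} gives (i).
\end{IEEEproof}

Put $\delta_i=\Wh(p(t_{i^+})-p(t_i))$ and $d_i=\norm{(I-P_r)\delta_i}$, with $P_r$ as during step $i$.

\begin{lem}\label{lem:incr}
(i) W.o.p., at all times and for all real $r$, the following hold up to errors $O_\prec(\nu_r^{-1/2})$:
\[
\Tr(W_rC)=v_r,\qquad \E_t\norm{\Wh dp}^2=\Tr(W_rC\Omega C)=-v_r',\qquad \Tr(W_rC^2)\le-v_r' .
\]
(ii) $\sum_i\nu_r\E(d_i-\sqrt{\alpha_i})^2\prec1$.

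(iii) W.o.p., every fast step has $\norm{\hat e_i}^2-1\prec n^{-1/2}$ and $\norm{e_i-\hat e_i}^2\prec n^{-1/2}$.
\end{lem}
\begin{IEEEproof}
Part (i) follows from Lemma~\ref{lem:noise}, Lemma~\ref{lem:prop}(i) with $t_1=t_0$, and Lemma~\ref{lem:design}(b),(e). The last inequality also uses Lemma~\ref{lem:design}(d): for each section, either $s_\ell'\ge1$ or $|\psi'(s_\ell)|\le4n^{-50}$.

For (ii), fix a step, and write $I=I_i$ and $\kappa_*=\kappa_r(t_i)$. By Lemma~\ref{lem:design}(d) and Lemma~\ref{lem:prop}(ii), the sections with $|c_\ell-t_i|>2$ contribute $O(n^{-40})$ to $\E\norm{\delta_i}^2$, so we discard them. The remaining weights have maximum $\lesssim\kappa_*/\nu_r$ and sum $\lesssim\kappa_*$. Apply It\^o's formula to $\norm{\delta_i}^2$. W.o.p.\ we have the following three estimates.
\begin{itemize}
\item The martingale part is $\prec|I|\kappa_*/\sqrt{\nu_r}$, by Lemma~\ref{lem:noise} and \eqref{eq:modulus}.
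\item The drift part is $\alpha_i+O_\prec(|I|\kappa_*/\sqrt{\nu_r}+|I|/\nu_r)$, as in (i).
\item Each of the at most $k_r$ coordinates of $P_r\delta_i$ is a martingale of variance $\prec|I|\kappa_*/\nu_r$. So $\norm{P_r\delta_i}^2\prec|I|\kappa_*/\sqrt{\nu_r}$.
\end{itemize}
Hence $d_i^2-\alpha_i\prec|I|(\kappa_*/\nu_r)^{1/2}$. For any $a>0$,
\[
(d_i-\sqrt{\alpha_i})^2\le\frac{2(d_i^2-\alpha_i)^2}{\alpha_i+a}+a .
\]
Take $a=|I|/\nu_r$. Then $\alpha_i+a\gtrsim|I|\kappa_*$ by Lemma~\ref{lem:design}(c), so the right side is $\prec|I|/\nu_r$. Summing over steps proves (ii).

For (iii), repeat the three estimates with all sections retained and $\kappa_*=1$. A fast step has $\nu_r\ge m$ and $\alpha_i\gtrsim\omega^{-2K}\Delta$, and $e_i=(I-P_r)\delta_i/d_i$.
\end{IEEEproof}

\begin{lem}\label{lem:gram}
W.o.p., (R1)--(R3) hold at all times, and so do the following statements for $\mathcal C\in\{C,C^2,C\Omega C\}$. The part of $V^\top\mathcal CV$ outside the diagonal blocks has Frobenius norm $\prec1$. Within one grid interval,
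\[
(b_i^\top\mathcal Cb_{i'})=\diag(\Tr(W_r\mathcal C))+O_\prec(n^{-1/4}).
\]
\end{lem}
\begin{IEEEproof}
On a fast step, $W_{r\ell}\lesssim1/m$ and $\nu_r\alpha_i\gtrsim m\Delta$. With \eqref{eq:modulus}, this gives (R1).

For (R2), fix a block and a unit vector $a$ indexed by its steps, fast or slow. The quantity $\norm{\sum_ia_i\Wh z_i}_\star$ has mean $\lesssim1$. It is a Lipschitz function of Gaussians with constant $\lesssim\nu_r^{-1/2}$. Gaussian concentration and a net of $5^{k_r}$ points give, w.o.p.,
\begin{equation}\label{eq:rip}
\sup_{\norm a=1}\Big\lVert\sum_ia_i\Wh z_i\Big\rVert_\star\lesssim1 .
\end{equation}
For a unit vector $a$, the vector $\hat E_ra$ is the final value of a martingale $Y$. By \eqref{eq:modulus} and Lemma~\ref{lem:noise}, on an event of overwhelming probability that does not depend on $a$, its quadratic variation is $\lesssim\max_i\Delta/\alpha_i\lesssim\omega^{2K}$. While $\norm Y\le\omega^{K+1}$, the martingale part of $\norm Y^2$ has total variance $\prec1/n$. It therefore exceeds $1$ with probability at most $e^{-n^{0.9}}$, and the same net completes (R2).

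Fix the current time $t$. For $t'\le t$, let $U(t')$ be block diagonal with blocks $T_{s_\ell(t)-s_\ell(t')}\mathcal C_\ell$ evaluated at $p_\ell(t')$. The function $a^\top\mathcal C_\ell a'$ has size $\lesssim\norm a_\infty\norm{a'}_\infty$. Let $w'$ be a column of $V$ created on $[t',t'']$, and let $w$ be a column created no later. By (R1) and Lemma~\ref{lem:prop}(i),
\[
w^\top\mathcal Cw'=w^\top U(t')w'+w^\top\big(U(t'')-U(t')\big)w'+O_\prec(n^{-1/2}).
\]
By Lemma~\ref{lem:prop}(iii) and \eqref{eq:modulus}, $\norm{(U(t'')-U(t'))w'}_\sharp^2\prec\Delta$. By (R2), the squares of the middle terms, summed over all $w$, are therefore $\prec\Delta$.

If $w$ comes from an earlier interval, then $w^\top U(t')w'$ is a martingale increment over $[t',t'']$. Its variance is $\prec1/n$, by Lemma~\ref{lem:noise} when $w'$ is an $f$-column and directly when it is a $b$-column. There are $\prec\sqrt n$ columns, so the Frobenius bound follows.

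If $w=b_i$ and $w'=b_{i'}$ come from the same interval, then given the past, $w^\top U(t')w'$ is a sum of independent terms over the sections. It equals $\mathbf 1\{i=i'\}\Tr(W_rU(t'))+O_\prec(n^{-1/2})$. By Lemma~\ref{lem:prop}(i), this trace is $\Tr(W_r\mathcal C)+O_\prec(n^{-1/2})$. The middle term is $\prec\sqrt\Delta$, which proves the last claim. Condition (R3) now follows from Lemma~\ref{lem:incr}.
\end{IEEEproof}

\subsection{Adding Up the Costs}
Put $x_i=x_r(\max(t_i,-t_*))$ and $v_i=1/x_i-D$. We drop the terms caused by $p(t_0)\ne0$, whose second moments are $\lesssim n/M$. Since $\Wh p(t_i)$ lies in the range of $P_r$, the value of $\rho_i$ at the end of step $i$ is
\[
\rho_i^+=a_i+a_i'-\lambda_i,\qquad a_i=\chi_{i^-}d_{i^-},\quad a_i'=\chi_{i^-}\ip{e_{i^-}}{\delta_i},\quad \lambda_i=\ip{(I-P_r)z_i}{\delta_i}.
\]
For a first step, $a_i=\norm{\bS_r}$ and $a_i'=0$.

\begin{lem}\label{lem:mismatch}
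The quantity $\mu=\sum_i\E(\rho_i^+-Dy_i)^2$ satisfies $\mu\le O\big(\sum_{r\text{ real}}(\norm{\bS_r}-\sqrt{\nu_r})^2\big)+n^{o(1)}\mathcal E$.
\end{lem}
\begin{IEEEproof}
Write $\rho_i^+-Dy_i=(a_i-y_i/x_i)+a_i'-(\lambda_i-y_iv_i)$. By Lemma~\ref{lem:noise}, $\E a_i'^2\prec|I_i|$.

For a first step, $a_i-y_i/x_i=\norm{\bS_r}-\sqrt{\nu_r}$ up to a negligible error. For any other step,
\[
(a_i-y_i/x_i)^2\le3(\chi_{i^-}-\sqrt{\nu_r})^2d_{i^-}^2+3\nu_r(d_{i^-}-\sqrt{\alpha_{i^-}})^2+3\nu_r\big|\alpha_{i^-}-\Delta x_i/x_i^2\big|.
\]
We have $\E(\chi_i-\sqrt{\nu_r})^2\prec1$ and $\sum_i\E\norm{\delta_i}^2\lesssim1$, so the first terms sum to $\prec1$ in expectation. So do the second, by Lemma~\ref{lem:incr}(ii). The third terms sum to $\lesssim\mathcal E$ by \eqref{eq:steps}.

Apply It\^o's product rule to $y_i\lambda_i=\ip{(I-P_r)(Z_r(t_{i^+})-Z_r(t_i))}{\delta_i}$. The martingale driven by $dZ_r$ has variance at most $y_i^2\E\norm{\delta_i}^2$. The martingale driven by $dp$ has variance $\prec y_i^2|I_i|$, by Lemma~\ref{lem:noise}. The drift is
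\begin{equation}\label{eq:cov}
\E_t\ip{\Wh(I-P_r)dZ_r}{dp}=\nu_rx_r'\Tr\big[(I-P_r)\Wh C(I-V\Gamma V^\top C)\Wh(I-\hat E_r\hat E_r^\top)\big].
\end{equation}
The terms containing $P_r$ or $\hat E_r$ have rank at most $k_r$ and norm $\prec1/\nu_r$. By (R1), $\Tr(W_rCV\Gamma V^\top C)\prec n^{-1/2}\sum_\ell W_{r\ell}$. By Lemma~\ref{lem:incr}(i), the trace in \eqref{eq:cov} is therefore $v_i+O(\Delta x_i)+O_\prec(\nu_r^{-1/2})$. Hence
\[
\sum_i\E(\lambda_i-y_iv_i)^2\lesssim\sum_i\nu_r\Delta x_i^3+O_\prec(1)\lesssim\mathcal E .
\]
\end{IEEEproof}

Let $j_r(t)$ be the number of the current step of block $r$, and put $dh^\circ=\sum_r\Wh(I-P_r)dZ_r$. The cost per unit time due to old directions is
\begin{equation}\label{eq:J}
\begin{split}
\mathcal J={}&\E_t\norm{C^{1/2}(d\theta-dh^\circ)}^2+\sum_r\nu_rx_r'\Tr(P_r\Wh C\Wh)\\
&+\frac1D\sum_{i\text{ completed}}\E_t(d\rho_i)^2-\sum_{r\text{ real}}x_r(\nu_r-j_r)\E_t\norm{P_r\Wh dp}^2 .
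\end{split}
\end{equation}
Define
\[
\mathcal D=\sum_{r\text{ real}}\E\norm{\bS_r-G_r\Wh p(t_*)}^2,\qquad \mathcal G=\sum_{i\text{ fast}}\log\frac1{Dx_r(t_{i^+})}.
\]

\begin{lem}\label{lem:account}
\[
\frac{\mathcal D}{D}\le\sum_{r\text{ real}}x_r(-t_*)\norm{\bS_r}^2+\frac\mu D+\int\E\mathcal J\,dt-\mathcal G+n^{o(1)}\mathcal E .
\]
\end{lem}
\begin{IEEEproof}
By Lemma~\ref{lem:design}(d) and Lemma~\ref{lem:prop}(ii), the further coordinate in Lemma~\ref{lem:reduce} is negligible. So is the entropy of $p(t_*)$. Since $p$ is a martingale,
\[
\E\rho_i(p(t_*))^2=\E(\rho_i^+)^2+\int_{t_{i^+}}^{t_*}\E\,\E_t(d\rho_i)^2\,dt .
\]
We have $\E a_i'=0$ and $2y_ia_i\le x_ia_i^2+y_i^2/x_i$. Expanding $(\rho_i^+)^2$ about $Dy_i$ therefore gives
\begin{equation}\label{eq:square}
\frac{\E(\rho_i^+)^2}{D}\le\frac{\E(\rho_i^+-Dy_i)^2}{D}+y_i^2v_i-2y_i\E\lambda_i+x_i\E a_i^2 .
\end{equation}
We sum the last three terms in turn.

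\emph{First term.} By \eqref{eq:steps} and Lemma~\ref{lem:design}(a),(c), up to $n^{o(1)}\mathcal E$,
\[
\sum_iy_i^2v_i\le n\Big[1-D+\int_1^{1/D}\Big(\frac1x-D\Big)dx\Big]=2nR=2L\log M .
\]
The entropy of $p$ has drift $-\frac12\E_t\ip{d\theta}{Cd\theta}$. Hence $2L\log M=\int\E\,\E_t\ip{d\theta}{Cd\theta}\,dt$.

\emph{Second term.} By the It\^o isometry,
\[
\sum_iy_i\E\lambda_i=\int\E\,\E_t\ip{dh^\circ}{Cd\theta}\,dt+O_\prec(n^{1/4}).
\]
The error comes from the virtual blocks, for each of which \eqref{eq:cov} is $\prec\nu_r+1$.

\emph{Third term.} First steps give $\sum_rx_r(-t_*)\norm{\bS_r}^2$. For the others,
\[
\E a_{i^+}^2\le\int_{I_i}(\nu_r-j_r)\,\E\,\E_t\norm{(I-P_r)\Wh dp}^2\,dt .
\]
Replacing the factor $x_{i^+}$ by $x_r(t)$ costs $\lesssim\mathcal E$ in total, by Lemma~\ref{lem:incr}(i) and \eqref{eq:steps}. Now split
\[
(\nu_r-j_r)\norm{(I-P_r)\Wh dp}^2=\nu_r\norm{\Wh dp}^2-j_r\norm{\Wh dp}^2-(\nu_r-j_r)\norm{P_r\Wh dp}^2 .
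\]
The drift of $\Tr(W_rC)$ is $-\E_t\norm{\Wh dp}^2$, and $x_r(t_0)=0$. Integrating by parts, the first piece contributes at most $\int\E\Tr(C\Omega)\,dt$. By Lemma~\ref{lem:incr}(i), the second piece contributes at most
\[
-\sum_r\int_{-t_*}^{t_*}j_r\frac{x_r'}{x_r}\,dt+O_\prec(1)\le-\mathcal G+O_\prec(1).
\]
The third piece gives the last term of \eqref{eq:J}.

Finally, $\Tr(C\Omega)=\E_t\ip{dh^\circ}{Cdh^\circ}+\sum_r\nu_rx_r'\Tr(P_r\Wh C\Wh)$. Completing the square in $d\theta-dh^\circ$ yields \eqref{eq:J}.
\end{IEEEproof}

\subsection{The Log-Determinant}
It remains to show that the cost of the old directions is repaid by $\mathcal G$. Let $\Sigma'=V^\top C\Omega CV$. Let $Y$ be diagonal, with entry $x_r'(t)$ at $\xi_{i^-}$ for paired $i$ and zero elsewhere. Between grid times, $dH/dt=-Y$.

\begin{lem}\label{lem:model}
If $K$ is a large enough absolute constant, then w.o.p.\ at all times,
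\[
\mathcal J\le\Tr(\Gamma\Sb')+\Tr\big(Y(\Sb-\Sb\Gamma\Sb)\big)+n^{o(1)}\mathcal E .
\]
\end{lem}
\begin{IEEEproof}
Call a matrix \emph{tame} if it is the sum of one with norm $\lesssim\eps^{-O(1)}$ and one with Frobenius norm $\prec1$. Write $X\approx X'$ if $X-X'$ has such a decomposition in which the first summand has rank $\lesssim\sqrt m$. The exponents $O(1)$ here are absolute and do not depend on $K$.

Consider the trace of a product of $O(1)$ tame matrices, one of which has rank $\prec\sqrt n$. Replacing a factor by an equivalent one changes the trace by at most
\begin{equation}\label{eq:replace}
n^{o(1)}\eps^{-O(1)}\sqrt m+O_\prec(n^{1/4}).
\end{equation}
This is $\lesssim\mathcal E$ once $K$ is large and $\gamma$ is small.

Let $V^\circ$ have the columns $b_i^\circ,f_i^\circ$ for all completed steps, and pad $V$ with zero columns at the slow steps. The $e_i$ of a block are orthonormal, and w.o.p.\ $\norm{b_i^\circ-\Wh z_i}^2\lesssim k_r/\nu_r$. With \eqref{eq:rip}, this shows that $C^{1/2}V^\circ$ is tame. With Lemmas~\ref{lem:incr}(iii) and~\ref{lem:gram}, it gives
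\[
C^{1/2}V^\circ\approx C^{1/2}V,\qquad P_r\approx\hat E_r\hat E_r^\top,\qquad \Sigma\approx\Sb,\qquad \Sigma'\approx\Sb' .
\]

The second term of \eqref{eq:J} is $\Tr(Y^\circ V^{\circ\top}CV^\circ)$, where $Y^\circ$ has entry $x_r'$ at every $\xi_i$. Clearly $Y^\circ\approx Y$. The last two terms of \eqref{eq:J} are $\E_tH^\circ(V^{\circ\top}dp)$, where
\[
H^\circ(\eta,\xi)=\sum_{i\text{ completed}}\Big[\frac{(\nu_r^{-1/2}\chi_{i^-}\xi_{i^-}-\eta_i)^2}{D}-x_r\Big(1-\frac{j_r}{\nu_r}\Big)\xi_i^2\Big]
\]
and the $\xi_{i^-}$ term is absent for a first step. Adding $\eps\sum_{i\text{ paired}}\xi_{i^-}^2$ only increases $H^\circ$. The resulting matrix is $\approx H$, because $\nu_r^{-1/2}\chi_i-1$ and $j_r/\nu_r$ are $\prec\nu_r^{-1/2}$ w.o.p.

Write $C^{1/2}dh^\circ=T\,dB$ with $B$ a standard Brownian motion. Then
\[
TT^\top=C^{1/2}(\Omega-V^\circ Y^\circ V^{\circ\top})C^{1/2},\qquad C^{1/2}d\theta=(I-C^{1/2}V\Gamma V^\top C^{1/2})\hat T\,dB,
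\]
where $\hat T\approx T$ and $\hat T-T$ has rank $\prec\sqrt n$. Every term of $\mathcal J$ is thus a trace to which \eqref{eq:replace} applies. After the replacements,
\[
\mathcal J\le\Tr(Y\Sb)+\Tr\Big((\Sb'-\Sb Y\Sb)\big[\Gamma\Sb\Gamma+(I-\Gamma\Sb)H(I-\Sb\Gamma)\big]\Big)+n^{o(1)}\mathcal E .
\]
Since $(I-\Gamma\Sb)H=\Gamma$, the square bracket equals $\Gamma$.
\end{IEEEproof}

\begin{lem}\label{lem:logdet}
$\int\E\mathcal J\,dt\le\mathcal G+n^{o(1)}\mathcal E$.
\end{lem}
\begin{IEEEproof}
Let $\Phi=\log\det(I+\Sb H)$, which is well defined by \eqref{eq:pos}. It is zero at the start, and negligible in expectation at the end because $C(t_*)$ is.

The matrix $\Sb$ has $\prec\sqrt n$ nonzero entries. Between grid times, by Lemma~\ref{lem:noise} and (R1), each entry has the drift of the corresponding entry of $-\Sb'$, up to $O_\prec(n^{-1/2})$. Its martingale part has variance $\prec dt/n$. So the drift of $\Phi$ is
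\[
-\Tr(\Gamma\Sb')-\Tr\big(Y(\Sb-\Sb\Gamma\Sb)\big)+O_\prec(1).
\]
By Lemma~\ref{lem:model}, $\int\E\mathcal J\,dt$ is at most the expected sum of the jumps of $\Phi$ at grid times, plus $n^{o(1)}\mathcal E$.

Fix a grid time $t$, and evaluate all coefficients at $t$. We have $e^{-\Phi/2}=\E e^{-H(\eta,\xi)/2}$ for $(\eta,\xi)\sim\mathcal N(0,\Sb)$. Under this Gaussian law, the coordinates $(\eta^q,\xi^q)$ of different grid intervals $q$ are independent. Reweight the law by the terms of \eqref{eq:H} from intervals up to $q$, and let $\Psi_q$ be the resulting covariance of $\xi^q$.

The terms from interval $q$ involve only the paired coordinates of $\eta^q$ and $\xi^{q-1}$. Let $B_q$ hold the paired columns $b_i$, and put $\mathbf v=B_q^\top CB_q$. Integrating out $\eta^q$ gives a factor $\det(I+\mathbf v/D)^{-1/2}$. It leaves on $\xi^{q-1}$ the quadratic form
\[
(D+\mathbf v)^{-1}-\diag(x_r)+\eps I,
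\]
whose eigenvalues lie in $[\eps/2,2\eps]$ by (R3). If $q$ is the interval that has just ended, the jump of $\Phi$ is therefore at most
\begin{equation}\label{eq:jump}
\sum_{i\text{ paired in }q}\log\frac1{Dx_r(t)}+n^{-1/6}+2\eps\Tr\Psi_{q-1}.
\end{equation}

We claim that $\Tr\Psi_q\lesssim\eps^{-1/2}$ for every $q$. Let $F_q$ hold the columns $f_i$ of interval $q$. Gaussian conditioning gives
\[
\Psi_q\preceq F_q^\top CF_q+\Theta\tilde\Psi\Theta^\top,\qquad \Theta=F_q^\top CB_q(D+\mathbf v)^{-1},\qquad \tilde\Psi=\Psi\big(I+\tfrac\eps2\Psi\big)^{-1},
\]
where $\Psi$ is the restriction of $\Psi_{q-1}$ to the paired coordinates. Index coordinates by their blocks. For a vector $a$, put $w=B_q(D+\mathbf v)^{-1}a$. By (R3) and the Cauchy--Schwarz inequality,
\[
(\Theta a)_r^2\le(1+n^{-1/5})\,\nu_r\norm{\Wh Cw}^2 .
\]
Now apply Lemmas~\ref{lem:gram} and~\ref{lem:incr}(i), recalling that $-v_r'=x_r'/x_r^2$:
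\begin{align}
\sum_rx_r'(\Theta a)_r^2&\le(1+n^{-1/5})\,w^\top C\Omega Cw\le\sum_rx_r'a_r^2+n^{-1/6}\norm a^2,\label{eq:crit}\\
\norm{\Theta a}^2&\lesssim w^\top C^2w\lesssim\sum_rx_r'a_r^2+n^{-1/6}\norm a^2 .\label{eq:crit2}
\end{align}

Put $\tau_q=\sum_rx_r'(\Psi_q)_{rr}$ and $\bar x=1+\sum_rx_r'\lesssim1$. We have $\Tr(F_q^\top CF_q)\lesssim1$ and $\Tr\tilde\Psi\lesssim1/\eps$. The function $\lambda\mapsto\lambda/(1+\eps\lambda/2)$ is concave and increasing. By \eqref{eq:crit} and Jensen's inequality,
\[
\tau_q\le n^{o(1)}+\sum_rx_r'\tilde\Psi_{rr}\le n^{o(1)}+\frac{\tau_{q-1}}{1+\eps\tau_{q-1}/(2\bar x)} .
\]
The right side is increasing in $\tau_{q-1}$ and has a fixed point $\lesssim\eps^{-1/2}$. By induction, $\tau_q\lesssim\eps^{-1/2}$. The claim now follows from \eqref{eq:crit2}.

There are $\lesssim\omega\sqrt n$ grid times. Summing \eqref{eq:jump} gives at most $\mathcal G+n^{o(1)}\sqrt\eps\,\omega\sqrt n=\mathcal G+n^{o(1)}\mathcal E$.
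\end{IEEEproof}

\subsection{Completing the Proof}
Lemmas~\ref{lem:mismatch}, \ref{lem:account} and~\ref{lem:logdet} give
\[
\mathcal D\le(D+n^{-40})\norm{\bS}^2+O\Big(\sum_{r\text{ real}}(\norm{\bS_r}-\sqrt{\nu_r})^2\Big)+n^{o(1)}\mathcal E .
\]
Drawing $\hat\beta$ from $p(t_*)$ adds $\E\Tr(\bA C(t_*)\bA^\top)$ to the distortion. This is negligible, since w.o.p.\ all columns of $\bA$ have norm $\lesssim1$. By Lemma~\ref{lem:gram}, returning to the unmodified encoder changes the expectation by $O(n^{-5})(1+\norm{\bS}^2)$.

Now average over $\mathbf Q$. The sum over $r$ has expectation at most $2(\norm{\bS}-\sqrt n)^2+n^{o(1)}$. The zero rows contribute $\lesssim n^{-3/4}\norm{\bS}^2$. Using $\norm{\bS}^2\le2n+2(\norm{\bS}-\sqrt n)^2$, we obtain \eqref{eq:main} with $\gamma_0=\gamma/2$. The rate bound is Lemma~\ref{lem:design}(a). \hfill$\blacksquare$

\section{Discussion}\label{sec:disc}
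We have shown that polynomial-time encoding costs nothing to second order in Gaussian lossy compression. The main remaining question concerns the third term of \eqref{eq:disp}: can a feasible encoder lose only $O(\log n)$ nats in total? Ours loses $n^{1/2-\gamma_0}$, and we made no attempt to optimize $\gamma_0$.

The tapered profile uses many row blocks. We do not know whether a polynomially small gap is possible with the single block of \cite{VST}. It would also be useful to find a version of the encoder that runs at practical block lengths. Finally, the proof uses the encoder's freedom to impose a schedule on the sections. A channel decoder lacks this freedom, so the argument does not give codes attaining the channel dispersion.

\appendices
\section{The Error Curve of One Section}
Put $s_*=2\log M$ and $g(y)=\psi(s_*e^y)$.

\begin{lem}\label{lem:section}
The function $\psi$ is strictly decreasing, and $\int_0^\infty\psi=s_*$. Moreover,
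\[
\psi(s)\le e^{-(s-s_*)^2/(8s)}\quad(s\ge s_*),\qquad 1-\psi(s)\le2e^{-(s_*-s)^2/(32s_*)}\quad(s\le s_*).
\]
For each fixed $y_1$ there is $c>0$ such that $g$ is analytic and $O(1)$ on $\{|\mathrm{Re}\,y|\le y_1,\ |\mathrm{Im}\,y|\le c/\log M\}$.
\end{lem}
\begin{IEEEproof}
Let $Y=s\mathbf 1_J+\mathcal N(0,sI)$. The posterior is $p_j\propto e^{Y_j}$, and $1-\psi=\E p_J$. Monotonicity follows from $\psi'=-\E\Tr C_\ell^2$. The integral follows from the identity $\frac{d}{ds}I(J;Y)=\psi(s)/2$ of \cite{GSV}.

For $\lambda\in[0,1]$, Jensen's inequality gives
\[
\psi\le\E\Big(\sum_{j\ne J}e^{Y_j-Y_J}\Big)^\lambda\le e^{-\lambda(s-s_*)/2+\lambda^2s/2}.
\]
Take $\lambda=(s-s_*)/(2s)$ to get the first bound. For the second, note that $1-\psi$ is the probability that a posterior sample equals $J$. Changing measure to $\mathcal N(0,sI)$ shows that this is at most $P(Y_J-s/2>\log M-a)+e^{-a}$. Take $a=(s_*-s)/4$.

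A posterior sample is the maximizer of $Y_j$ plus independent standard Gumbel noise. Let $\phi_s$ be the $\mathcal N(0,s)$ density. Then
\[
1-\psi(s)=\int\pi_s(x)\big(1-h_s(x)\big)^{M-1}dx,\qquad h_s(x)=\int\big(1-e^{-e^{u-x}}\big)\phi_s(u)\,du,
\]
where $\pi_s$ is the convolution of $\phi_s(\cdot-s)$ with the Gumbel density. Let $s=s_0+\mathrm i\delta$, with $s_0$ of order $\log M$ and $|\delta|$ below a small constant. For $|u|\le As_0$ we have $\phi_s(u)/\phi_{s_0}(u)=1+O(A^2|\delta|)$. For a large constant $A$, the remaining $u$ contribute $O(M^{-2})$. Thus $|h_s-h_{s_0}|\le h_{s_0}/2+O(M^{-2})$, and so $|1-h_s|^{M-1}=O(1)$. Also $\int|\pi_s|=O(1)$. The integral is therefore analytic and bounded.
\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:design}}\label{app:design}
Put $\Lambda=\log^3n$ and $\nu(t)=n/(\pi\Lambda\cosh(t/\Lambda))$, so that $\int\nu=n$. We first construct a schedule for a continuum of rows with density $\nu$, and then discretize it. We write $n^{-\infty}$ for a term smaller than every power of $1/n$.

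\emph{An iteration.} Think of $(1-D)v(t,u)$ as the variance left at time $t$ in the row at position $t+u$. Define
\begin{align*}
F(t,z)&=\log\frac{\int\kappa(u-z)\nu(t+u)\,[D+(1-D)v(t,u)]^{-1}du}{\int\kappa(u-z)\nu(t+u)\,du},\\
y(t,z)&=F(t,z)-F(t+z,0),\qquad (\mathcal Tv)(t,u)=\int\kappa(z-u)\,g(y(t,z))\,dz .
\end{align*}
Let $v_0(u)=\int_{-\infty}^u\kappa$, and let $F_0(z)$ be the function $F$ obtained from $v_0$ when $\nu$ is constant. Then $F_0'<0$. Fix $c_0>0$ with $F_0'\le-2c_0$ on $[-1,1]$, and a small constant $\eps_0$. Both depend only on the range of $R$.

For $a\le\Lambda$, let $\mathcal V_a$ consist of the continuous functions $v$ on $\{|\mathrm{Im}\,t|\le a\}\times\R$ that are analytic in $t$ and satisfy $|v-v_0|\le\eps_0$ and $|\mathrm{Im}\,v|\le1/\Lambda$. Use the supremum norm on this class.

On the strip, $(\log\nu)'=O(1/\Lambda)$. So the normalized kernel in $F$ differs from $\kappa(u-z)$ by $O(1/\Lambda)$ in $L^1(du)$, and so does its $z$-derivative. For $v\in\mathcal V_a$, it follows that $F-F_0$ and its $z$-derivative are $O(\eps_0)$. Likewise $\mathrm{Im}\,F$ and its $z$-derivative are $O(1/\Lambda)$. On $|\mathrm{Im}\,t|\le a-1$, the gradient estimate for the harmonic function $\mathrm{Im}\,F$ gives $\partial_tF=O(1/\Lambda)$. With $\bar z=\min(|z|,1)$, we obtain on this narrower strip
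\begin{equation}\label{eq:y}
-O(1)\le\partial_z\mathrm{Re}\,y\le-c_0\ \ (|z|\le1),\qquad -\mathrm{sign}(z)\,\mathrm{Re}\,y\ge c_0\bar z,\qquad |\mathrm{Im}\,y|=O(\bar z/\Lambda),
\end{equation}
and $y$ is bounded. Replacing $v$ by $\tilde v\in\mathcal V_a$ changes $F$ and $\partial_zF$ by $O(\norm{v-\tilde v})$. By Cauchy's estimate, the same holds for $\partial_tF$ on the narrower strip. Hence $y$ changes by $O(\bar z\norm{v-\tilde v})$.

Put $w=(\log M)^{-1/2}$. By Lemma~\ref{lem:section}, on bounded real intervals $|g(y)-\mathbf 1\{y<0\}|\le2e^{-cy^2/w^2}$ for a constant $c>0$. Since $g$ is monotone, $\int|g'(y)y|\,dy=O(w)$ over such intervals. Cauchy's estimates give $g^{(j)}=O(\log^jM)$. By interpolation, for large $b_0$, the functions $g-\mathbf 1\{y<0\}$, $g'$ and $g''$ are below $n^{-60}$ in absolute value when $|y|\ge c_0/2$. Also, an imaginary shift of $O(1/\Lambda)$ changes $g'$ by $O(w)$. A change of variables on $|z|\le1$ now shows that every bounded $y$ satisfying \eqref{eq:y} has
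\[
\int\kappa(z-u)\,|g'(y)|\,\bar z\,dz=O(w),\qquad \int\kappa(z-u)\,\big|g(\mathrm{Re}\,y)-\mathbf 1\{z>0\}\big|\,dz=O(w).
\]
The conditions \eqref{eq:y} are convex. Comparing $y$ with $\mathrm{Re}\,y$ shows that $\mathcal T$ maps $\mathcal V_a$ into $\mathcal V_{a-1}$. Comparing two functions $y$ shows that $\mathcal T$ contracts distances by a factor $O(w)$. Therefore $v=\mathcal T^{\lceil\log n\rceil}v_0$ satisfies $\mathcal Tv-v=n^{-\infty}$ on $|\mathrm{Im}\,t|\le2$.

\emph{The schedule.} For all real $t,r,c$, define
\begin{gather*}
v_r(t)=(1-D)v(t,r-t),\qquad x_r=\frac1{D+v_r},\qquad \bar\nu(c)=\int\nu(r)\kappa(c-r)\,dr,\\
X(t,c)=\frac1{\bar\nu(c)}\int\nu(r)\kappa(c-r)x_r(t)\,dr,\qquad s(t,c)=s_*\frac{X(t,c)}{X(c,c)}=s_*e^{y(t,c-t)} .
\end{gather*}
Then $x_r\in[1,1/D]$. It is strictly increasing in $t$, because this is true for $v_0$ and is preserved by $\mathcal T$. The function $v$ is a Gaussian convolution in $u$ of a bounded function. So $x_r(t)$ is analytic and bounded in a complex neighborhood of $\R^2$ of fixed width. The near fixed point property reads
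\begin{equation}\label{eq:fixed}
v_r(t)=(1-D)\int\kappa(c-r)\,\psi(s(t,c))\,dc+n^{-\infty}.
\end{equation}
By interpolation, it may be differentiated twice in $t$.

For $|t-c|\ge1$, \eqref{eq:y} shows that $\psi(s(t,c))$ is within $n^{-60}$ of $\mathbf 1\{t<c\}$, and its first two $t$-derivatives are $O(n^{-60})$. For $|t-c|\le1$, these derivatives are $\lesssim1$, and $\partial_t\log s=\partial_tF-\partial_zF\ge c_0$. As $c$ crosses this window, $y$ sweeps $[-c_0,c_0]$ with bounded slope. So the integral of $-\partial_t\psi(s(t,c))$ over the window is bounded below by a positive constant. Across the window, $\kappa(c-r)/\kappa(t-r)=e^{O(1+|t-r|)}$, which is $n^{o(1)}$ whenever $\kappa(t-r)\ge n^{-20}$. With \eqref{eq:fixed}, these facts give the derivative bounds in (c).

\emph{Discretization.} Put $h=\log^{-2}n$. The blocks are the points $r\in h\mathbb Z$ with $|r|\le t_*$, and $\nu_r=h\nu(r)$. Then $\sum_r\nu_r=n+o(1)$. Real blocks have $|r|\le t_*/2$, which with \eqref{eq:fixed} gives the end values in (c). Define
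\[
W_r(c)=\frac{s_*\kappa(c-r)}{\bar\nu(c)X(c,c)},\qquad \varrho(c)=\frac{(1-D)\bar\nu(c)X(c,c)}{s_*},
\]
so that $\varrho(c)W_r(c)=(1-D)\kappa(c-r)$. Let $L=\lfloor\int\varrho\rfloor-1$. Define $c_\ell$ by $\int_{-\infty}^{c_\ell}\varrho=\ell$, and put $W_{r\ell}=W_r(c_\ell)$. The tails of $\varrho$ show that $|c_\ell|\le t_*/2$.

By Poisson summation, the trapezoidal rule with mesh $h$ has error $e^{-c'/h}$ for our analytic integrands, with a constant $c'>0$. So $s_\ell(t)=s(t,c_\ell)+n^{-\infty}$, and likewise for the $t$-derivative. This gives (d).

For any function $f$ of bounded variation,
\[
\Big|\sum_\ell f(c_\ell)-\int f\varrho\Big|\le\mathrm{Var}(f)+3\sup|f| ,
\]
where $\mathrm{Var}$ denotes total variation. Both $W_r(c)$ and its derivative are $\lesssim\kappa(c-r)e^{|c-r|}/\nu_r$ in absolute value. Taking $f=W_r$, or its restriction to $|c-t|\le2$, gives (b). Taking $f=W_r\psi(s(t,\cdot))$ and its $t$-derivative, and using \eqref{eq:fixed}, gives (e).

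\emph{The rate.} By Lemma~\ref{lem:section}, for every $c$,
\[
s_*\big(1+O(n^{-40})\big)=s(-\infty,c)+\int_{-\infty}^\infty\psi(s(t,c))\,\partial_ts(t,c)\,dt .
\]
Multiply by $\varrho(c)$ and integrate over $c$. We have $\varrho(c)s(t,c)=(1-D)\int\nu(r)\kappa(c-r)x_r(t)\,dr$. Using \eqref{eq:fixed}, we find that, up to $O(n^{-30})$,
\[
s_*\int\varrho=\int\nu(r)\Big[(1-D)x_r(-\infty)+\int v_rx_r'\,dt\Big]dr=n\Big[1-D+\int_1^{1/D}\Big(\frac1x-D\Big)dx\Big]=2nR .
\]
Since $s_*=2\log M$, this proves (a). \hfill$\blacksquare$

\end{document}
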